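\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}

\title{Maximizing Alternating Paths and Cycles at Every Edge Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, in a red/blue edge-coloured graph with red edge density $p$, the density of colour-alternating walks with $a$ red edges and $b$ blue edges is at most $p^a(1-p)^b$. This is asymptotically tight for every length and every $p$, and maximizing over $p$ recovers a theorem of Chen, Clemen and Noel. We then prove the same bound for alternating cycles of length $2\bmod 4$, which solves a problem of Basit, Granet, Horsley, K\"undgen and Staden. No other connected edge-coloured graph satisfies such a bound. The proofs combine entropy with an eigenvalue inequality for the product of the red and blue adjacency matrices.
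\end{abstract}

\section{Introduction}

By an \emph{edge-coloured graph}, we mean a finite simple graph in which each edge is red or blue. The \emph{semi-inducibility problem} of Basit, Granet, Horsley, K\"undgen and Staden~\cite{Basit} is to maximize the number of copies of a fixed edge-coloured graph $H$ over all edge-coloured graphs $G$ of a given order. A finer version, studied systematically by Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite{Balogh}, also prescribes the density of red edges in $G$. In this paper, we solve the finer problem for all alternating paths and all alternating cycles of length $2\bmod 4$.

A path or cycle is \emph{alternating} if consecutive edges have different colours. Let $P_\ell^A$ be the alternating path with $\ell$ edges, the first of which is red, and let $C_{2m}^A$ be the alternating cycle with $2m$ edges. We write $v(H)$, $e_R(H)$ and $e_B(H)$ for the numbers of vertices, red edges and blue edges of $H$. A \emph{homomorphism} from $H$ to $G$ is a map $V(H)\to V(G)$ sending each edge to an edge of the same colour, and $t(H,G)$ is the number of homomorphisms divided by $v(G)^{v(H)}$.

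Basit et al.~\cite[Theorem~1.3]{Basit} showed that $t(P_{2k}^A,G)\leq (1/2)^{2k}$. Paths of odd length were then handled using entropy.

\begin{thm}[Chen, Clemen and Noel~{\cite[Theorem~1.2]{CCN}}]
\label{thm:CCN}
If $k\geq1$ and $G$ is an edge-coloured graph, then
\[t(P_{2k+1}^A,G)\leq k^k(k+1)^{k+1}(2k+1)^{-2k-1}.\]
\end{thm}

To describe the problem with prescribed density, we need some notation. If $G$ has $n$ vertices and $x\in V(G)$, then let $d(x)$ be the number of red neighbours of $x$ divided by $n$. Throughout the paper,
\[p:=\frac1n\sum_{x}d(x),\qquad q:=1-p,\qquad \sigma^2:=\frac1n\sum_x(d(x)-p)^2.\]
Thus $p=2e_R(G)/n^2$ is the red density and $\sigma$ measures the irregularity of the red graph. We write $p(G)$ and $\sigma(G)$ when $G$ needs to be specified. Balogh et al.~\cite[Theorem~1.1]{Balogh} proved that the maximum of $t(P_3^A,G)$ at red density $p$ is asymptotically $p^2q$, with equality only for asymptotically regular colourings. To our knowledge, the maximum was not known as a function of $p$ for any longer alternating path. Our first result determines it for all of them, with a stability term.

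\begin{thm}
\label{thm:paths}
If $\ell\geq2$ and $G$ is an edge-coloured graph, then
\[t(P_\ell^A,G)\leq p^{\lceil \ell/2\rceil}q^{\lfloor \ell/2\rfloor}\exp\left(-\frac{\ell pq\sigma^2}{20}\right).\]
\end{thm}

Theorem~\ref{thm:CCN} follows by discarding the exponential and maximizing over $p$.

For cycles, Basit et al.~\cite[Theorem~1.5]{Basit} solved the unrestricted problem when the length is divisible by four and posed the remaining lengths as~\cite[Problem~9.1]{Basit}. Chen and Noel~\cite{ChenNoel} proved that $t(C_6^A,G)\leq(1/2)^6$ using flag algebras; they report that Balogh, Lidick\'y, Mubayi and Pfender did so independently. Chen and Noel also suggested that $t(C_{4k+2}^A,G)\leq (1/2)^{4k+2}$ may hold for all $k$. Building on Theorem~\ref{thm:paths}, we confirm this in a stronger form.

\begin{thm}
\label{thm:cycles}
If $k\geq1$ and $G$ is an edge-coloured graph, then
\[t(C_{4k+2}^A,G)\leq (pq)^{2k+1}\leq (1/2)^{4k+2}.\]
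\end{thm}

For every $p$, Theorem~\ref{thm:paths} and the first inequality of Theorem~\ref{thm:cycles} are asymptotically tight: colour each edge of a large clique red with probability $p$ and blue otherwise, independently. In fact, these theorems account for every connected graph for which the random colouring is optimal at all densities.

\begin{thm}
\label{thm:class}
A connected edge-coloured graph $H$ satisfies $t(H,G)\leq p^{e_R(H)}q^{e_B(H)}$ for every edge-coloured graph $G$ if and only if $H$ is an alternating path (possibly a single vertex) or an alternating cycle of length $2\bmod 4$.
\end{thm}

We also identify the asymptotically extremal colourings.

\begin{thm}
\label{thm:extremal}
Let $\ell\geq2$, $k\geq1$ and $0<\beta<1$. Let $G_1,G_2,\dots$ be edge-coloured cliques with $v(G_i)\to\infty$ and $p(G_i)\to\beta$. Then
\begin{enumerate}[(a)]
\item $t(P_\ell^A,G_i)\to\beta^{\lceil \ell/2\rceil}(1-\beta)^{\lfloor \ell/2\rfloor}$ if and only if $\sigma(G_i)\to0$, and
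\item $t(C_{4k+2}^A,G_i)\to(\beta(1-\beta))^{2k+1}$ if and only if the red graphs form a quasirandom sequence.
\end{enumerate}
\end{thm}

Section~\ref{sec:sketch} outlines the argument for paths, using $P_5^A$ as an example, and reduces Theorem~\ref{thm:cycles} to a lemma about eigenvalues. We prove Theorem~\ref{thm:paths} in Section~\ref{sec:entropy} and the eigenvalue lemma in Section~\ref{sec:spectral}. Theorems~\ref{thm:class} and~\ref{thm:extremal} are deduced in Section~\ref{sec:extremal}. Section~\ref{sec:conclusion} contains open problems and an example concerning more than two colours. Two elementary inequalities are verified in an appendix.

\section{Proof Sketch and Warm-Up}
\label{sec:sketch}

A \emph{looped clique} is a complete graph with a loop at each vertex, in which every edge and loop is red or blue. A loop makes a vertex its own neighbour and contributes one to its degree. The definitions of $t$, $d$, $p$, $q$ and $\sigma$ then carry over. Any edge-coloured graph can be turned into a looped clique by adding all missing edges and loops in blue. This preserves $p$ and $\sigma$ and does not decrease $t(H,G)$. So, from now until the end of Section~\ref{sec:spectral}, we let $G$ be a looped clique on a set $V$ of $n$ vertices, and we prove Theorems~\ref{thm:paths} and~\ref{thm:cycles} for all such $G$.

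Every $x\in V$ now has exactly $(1-d(x))n$ blue neighbours. Exchanging the colours swaps $p$ with $q$ and preserves $\sigma$. We assume that $0<p<1$, as both theorems are trivial otherwise. For $x,y\in V$, let $c(x,y)$ be the number of common red neighbours of $x$ and $y$, divided by $n$.

We start with the idea for paths. Take a uniformly random homomorphism from the path to $G$. For a vertex $v$ of the path, let $R_v$ be the entropy of the step along the red edge at $v$, minus the value $\log(pn)$ that it would have in a regular colouring. Define $B_v$ similarly for blue. Up to terms from the two ends, our task is to show that the sum of $R_v+B_v$ over the internal vertices is non-positive. It is easy to see that $L_v:=pR_v+qB_v\leq0$, which is enough when $p=q$. When $p<q$, we have
\begin{equation}
\label{eq:surplus}
q(R_v+B_v)=L_v+(q-p)R_v,
\end{equation}
and the terms $(q-p)R_v$ have to be cancelled.

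For this, we use the fact that the number of two-edge walks from a given vertex which end with a red edge is exactly $pn^2$. For $P_5^A$, with vertices $0,\dots,5$, it implies that
\[L_1+pR_0+qR_2,\qquad L_2+pR_3+qR_1,\qquad L_3+pR_2+qR_4,\qquad L_4+pR_5+qR_3\]
are all non-positive. Add these with weights $\theta^2,\theta,\theta,\theta^2$, where $\theta=1-p/q$. Each of $R_1,\dots,R_4$ receives coefficient exactly $q-p$, and each $L_v$ receives coefficient at most one. The terms $R_0$ and $R_5$ can be absorbed by the end edges. For a general path, the weights come from a one-line recursion.

The entropy approach to such inequalities goes back to Kopparty and Rossman~\cite{KR}, and the two local inequalities above are entropy versions of the estimates for pendant edges and pendant two-edge paths in~\cite{CCN}. The main difference from~\cite{CCN} is that our weights depend on the density of $G$.

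We now turn to cycles. Let $A_R$ and $A_B$ be the red and blue adjacency matrices of $G$, each divided by $n$, and let $M:=A_RA_B$. Then $t(C_{2m}^A,G)=\tr(M^m)$. If $G$ is regular, then $A_R$ and $A_B$ commute. In that case, $M$ has one eigenvalue $pq$ and all others have the form $-\lambda^2$ for an eigenvalue $\lambda$ of $A_R$, so $\tr(M^m)\leq(pq)^m$ for odd $m$. In general, $M$ may have non-real eigenvalues, and these can increase the trace. The key lemma says that the eigenvalues can only move away from the negative real axis at the expense of the spectral radius. For $z\in\mathbb{C}$, let $\delta(z)$ be the distance from $z$ to $(-\infty,0]$.

\begin{lem}
\label{lem:key}
Suppose that $p\leq 1/2$ and let $\mu_1,\dots,\mu_n$ be the eigenvalues of $M/(pq)$, listed with algebraic multiplicity. Then
\begin{enumerate}[(a)]
\item $|\mu_i|\leq\exp(-pq\sigma^2/10)$ for all $i$,
\item $\sum_i|\mu_i|\leq 1/\sqrt{pq}$ and $\sum_i|\mu_i|^2\leq 1/q$, and
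\item $\sum_i\delta(\mu_i)^2\leq1$.
\end{enumerate}
\end{lem}

Constraints on complex eigenvalues have been used in a similar spirit to count cycles in tournaments; see~\cite{GKLV}. We combine Lemma~\ref{lem:key} with the following inequality, which is proved in the appendix.

\begin{lem}
\label{lem:scalar}
Let $m\geq3$ be odd and let $\kappa_m:=5m^2/27$. Then $\kappa_m<2^{m/2}-1$, and every $z\in\mathbb{C}$ satisfies $\re(z^m)\leq\kappa_m|z|^{m-2}\delta(z)^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $m=2k+1$. By exchanging the colours if necessary, assume that $p\leq1/2$. Since $M$ has non-negative entries, the Perron--Frobenius Theorem lets us assume that $\mu_1=\rho$, where $\rho:=\max_i|\mu_i|\leq1$. Put $s:=\min\{\rho,1/\sqrt2\}$.

We claim that $|\mu_i|\leq s$ whenever $i\geq2$ and $\delta(\mu_i)>0$. We need only show that $|\mu_i|^2\leq1/2$. If $\mu_i$ is a positive real, then $2\mu_i^2\leq\rho^2+\mu_i^2\leq1$ by Lemma~\ref{lem:key}(c). Otherwise, $\rho$, $\mu_i$ and $\overline{\mu_i}$ are three distinct eigenvalues, and Lemma~\ref{lem:key}(b) gives
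\[|\mu_i|^2\leq\min\left\{\frac1{3q},\frac1{9pq}\right\}.\]
The first term is at most $1/2$ if $p\leq1/3$, and the second is at most $1/2$ if $1/3\leq p\leq 1/2$. This proves the claim. By Lemmas~\ref{lem:scalar} and~\ref{lem:key}(c),
\[\frac{t(C_{2m}^A,G)}{(pq)^m}=\sum_i\re(\mu_i^m)\leq\rho^m+\kappa_ms^{m-2}\sum_{i\geq2}\delta(\mu_i)^2\leq\rho^m+\kappa_ms^{m-2}(1-\rho^2).\]

Let $g(x):=(x^{m/2}-1)/(x-1)$, with $g(1):=m/2$. This function is increasing on $[0,\infty)$ because $x^{m/2}$ is convex. If $s>0$, then
\[g(\rho^2)\geq g(s^2)=s^{m-2}g(s^{-2})\geq s^{m-2}g(2),\]
and the resulting bound $g(\rho^2)\geq s^{m-2}g(2)$ is trivial if $s=0$. Multiplying by $1-\rho^2$ yields $1-\rho^m\geq(2^{m/2}-1)s^{m-2}(1-\rho^2)$. So, with $\gamma_m:=1-\kappa_m/(2^{m/2}-1)>0$, Lemma~\ref{lem:key}(a) gives
\begin{equation}
\label{eq:cycleStable}
\frac{t(C_{2m}^A,G)}{(pq)^m}\leq1-\gamma_m(1-\rho^m)\leq1-\gamma_m\left(1-e^{-mpq\sigma^2/10}\right)\leq1,
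\end{equation}
as required.
\end{proof}

\section{Counting Paths Via Entropy}
\label{sec:entropy}

In this section, we prove Theorem~\ref{thm:paths}. The two shortest paths can be treated directly.

\begin{proof}[Proof of Theorem~\ref{thm:paths} for $\ell\in\{2,3\}$]
For $\ell=2$, we have
\begin{equation}
\label{eq:P2}
t(P_2^A,G)=\frac1n\sum_xd(x)(1-d(x))=pq-\sigma^2\leq pq\,e^{-\sigma^2}.
\end{equation}
For $\ell=3$, summing over the images of the first and third vertices gives
\begin{equation}
\label{eq:P3}
t(P_3^A,G)=\frac1{n^2}\sum_{x,y}(d(x)-c(x,y))d(y)=p^2-\frac1{n^2}\sum_{x,y}c(x,y)\frac{d(x)+d(y)}2.
\end{equation}
By the AM--GM and Cauchy--Schwarz inequalities, the subtracted term is at least
\[\frac1{n^2}\sum_{x,y}c(x,y)\sqrt{d(x)d(y)}=\frac1n\sum_z\left(\frac1n\sum_{x:\,xz\text{ red}}\sqrt{d(x)}\right)^2\geq\left(\frac1n\sum_xd(x)^{3/2}\right)^2.\]
The second derivative of $s^{3/2}$ is at least $3/4$ on $(0,1]$, and so $\frac1n\sum_xd(x)^{3/2}\geq p^{3/2}+\frac38\sigma^2$. Hence $t(P_3^A,G)\leq p^2q-\frac34p^{3/2}\sigma^2\leq p^2q\,e^{-3\sigma^2/4}$. In both cases, the bound is at least as strong as the one claimed.
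\end{proof}

For longer paths, we use entropy. All logarithms are natural, and $\HH(X)$ and $\HH(X\mid Y)$ denote entropy and conditional entropy. We use the following standard facts; see~\cite{CT}. Entropy satisfies the chain rule, and conditioning does not increase it. A variable taking $N$ values has entropy at most $\log N$, with equality if it is uniform. More generally, if $X$ takes values in $V$ and $\phi:V\to[0,\infty)$ is positive on the range of $X$, then Jensen's Inequality gives
\begin{equation}
\label{eq:Gibbs}
\HH(X)+\EE\log\phi(X)\leq\log\sum_{x\in V}\phi(x).
\end{equation}

For the rest of the section, let $P$ be an alternating path with vertices $0,1,\dots,\ell$ in order, where $\ell\geq4$. We allow its first edge to have either colour, so that we may assume $p\leq q$. We may also assume that $t(P,G)>0$. Let $(X_0,\dots,X_\ell)$ be a uniformly random homomorphism from $P$ to $G$ and let $I:=\{1,\dots,\ell-1\}$. Write $r(v)$ and $b(v)$ for the red and blue neighbours of $v$ in $P$. Whenever the relevant neighbours exist, define
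\[R_v:=\HH(X_{r(v)}\mid X_v)-\log(pn),\quad B_v:=\HH(X_{b(v)}\mid X_v)-\log(qn),\quad L_v:=pR_v+qB_v.\]
Given $X_v$, there are at most $d(X_v)n$ possibilities for $X_{r(v)}$, and similarly for blue. Thus,
\begin{equation}
\label{eq:degree}
R_v\leq\EE\log\frac{d(X_v)}p\qquad\text{and}\qquad B_v\leq\EE\log\frac{1-d(X_v)}q.
\end{equation}
Finally, let $K:=\{v\in I:b(v)\in I\}$, and note that $b$ is an involution of $K$.

\begin{lem}
\label{lem:local}
The following inequalities hold:
\begin{enumerate}[(a)]
\item $L_v\leq0$ for $v\in I$,
\item $L_v+pR_{r(v)}+qR_{b(v)}\leq0$ for $v\in K$, and
\item $L_v+pL_{r(v)}+qL_{b(v)}\leq-\frac45\sigma^2$ for $2\leq v\leq\ell-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $v\in I$. Using an independent biased coin, let $Y$ be $X_{r(v)}$ with probability $p$ and $X_{b(v)}$ with probability $q$. The colour of $X_vY$ reveals the outcome of the coin. So, by the chain rule,
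\[\HH(Y\mid X_v)=-p\log p-q\log q+p\,\HH(X_{r(v)}\mid X_v)+q\,\HH(X_{b(v)}\mid X_v)=L_v+\log n.\]
Since $\HH(Y\mid X_v)\leq\HH(Y)$, applying \eqref{eq:Gibbs} to $Y$ shows that
\begin{equation}
\label{eq:master}
L_v+p\,\EE\log\phi(X_{r(v)})+q\,\EE\log\phi(X_{b(v)})\leq\log\left(\frac1n\sum_x\phi(x)\right)
\end{equation}
for every $\phi\geq0$ that is positive on the range of $Y$. Taking $\phi=1$ gives (a). Taking $\phi=d/p$ and using \eqref{eq:degree} gives (b); here, both $r(v)$ and $b(v)$ have red neighbours in $P$.

For (c), take $\phi=(d/p)^p((1-d)/q)^q$. By \eqref{eq:degree}, we have $L_u\leq\EE\log\phi(X_u)$ for every $u\in I$. Pinsker's Inequality states that $p\log\frac ps+q\log\frac q{1-s}\geq2(s-p)^2$ for $0<s<1$. Also, $e^{-2s}\leq1-\frac45s$ on $[0,1]$ by convexity. Therefore,
\[\phi(x)\leq e^{-2(d(x)-p)^2}\leq1-\tfrac45(d(x)-p)^2,\]
and the right side of \eqref{eq:master} is at most $\log(1-\frac45\sigma^2)\leq-\frac45\sigma^2$.
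\end{proof}

Next, we choose the weights with which the inequalities in (b) will be added.

\begin{lem}
\label{lem:weights}
There exist $\theta_0,\dots,\theta_\ell\in[0,1-p/q]$ such that $\theta_v=0$ for $v\notin K$ and
\[p\theta_{r(u)}+q\theta_{b(u)}=q-p\quad\text{for all }u\in K.\]
\end{lem}

\begin{proof}
Set $\theta_v:=0$ for $v\notin K$ and
\[\theta_v:=1-\frac pq-\frac pq\,\theta_{r(b(v))}\quad\text{for }v\in K.\]
Iterating the map $v\mapsto r(b(v))$ moves along $P$ in a fixed direction, two steps at a time, and so eventually leaves $K$. Thus, the recursion is well defined. Since $p/q\leq1$, induction gives $0\leq\theta_v\leq1-p/q$. The required identity is the recursion at $v=b(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths} for $\ell\geq4$]
Define
\[\Delta:=\log\frac{t(P,G)}{p^{e_R(P)}q^{e_B(P)}}=\HH(X_0,\dots,X_\ell)-\log\left(n^{\ell+1}p^{e_R(P)}q^{e_B(P)}\right).\]
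Let $\eta$ be $\HH(X_0,X_1)-\log(pn^2)$ if the first edge of $P$ is red, and $\HH(X_0,X_1)-\log(qn^2)$ if it is blue. Define $\eta'$ in the same way for the last edge. There are $pn^2$ red and $qn^2$ blue ordered pairs, so $\eta,\eta'\leq0$. The chain rule gives
\[\HH(X_0,\dots,X_\ell)\leq\HH(X_0,X_1)+\sum_{v\in I}\HH(X_{v+1}\mid X_v).\]
Adding the same inequality for the reversed path, we get $2\Delta\leq\eta+\eta'+\sum_{v\in I}(R_v+B_v)$. By \eqref{eq:surplus}, this is equivalent to
\begin{equation}
\label{eq:twoWays}
2q\Delta\leq q\eta+q\eta'+\sum_{v\in I}L_v+(q-p)\sum_{v\in I}R_v.
\end{equation}

By Lemma~\ref{lem:local}(b), the inequality \eqref{eq:twoWays} stays true if we subtract
\[\sum_{v\in K}\theta_v\left(L_v+pR_{r(v)}+qR_{b(v)}\right)\]
from its right side. By Lemma~\ref{lem:weights}, this cancels $R_u$ for every $u\in K$. Exactly two vertices outside of $K$ have a red neighbour, one at each end of $P$. At the first end, this vertex is $0$ if the first edge is red and $1$ if it is blue. We obtain
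\begin{equation}
\label{eq:ends}
2q\Delta\leq\sum_{v\in I}(1-\theta_v)L_v+Z+Z',
\end{equation}
where
\[Z:=\begin{cases}q\eta-p\theta_1R_0&\text{if the first edge is red},\\ q\eta+(q-p-p\theta_2)R_1&\text{if the first edge is blue},\end{cases}\]
and $Z'$ is the corresponding expression for the other end.

We claim that $Z\leq0$. If the first edge is red, then $\eta-R_0=\HH(X_0)-\log n\leq0$, and so
\[Z=(q-p\theta_1)\eta+p\theta_1(\eta-R_0)\leq0.\]
If the first edge is blue, then \eqref{eq:degree}, \eqref{eq:Gibbs} and \eqref{eq:P2} give
\[\eta+R_1=\HH(X_1)-\log n+B_1+R_1\leq\log\left(\frac1n\sum_x\frac{d(x)(1-d(x))}{pq}\right)\leq0.\]
The number $\alpha:=q-p-p\theta_2$ lies in $[0,q]$, and so $Z=(q-\alpha)\eta+\alpha(\eta+R_1)\leq0$. This proves the claim, and $Z'\leq0$ follows by symmetry.

Since $1-\theta_v\geq p/q$ and $L_v\leq0$, we deduce from \eqref{eq:ends} that $\Delta\leq\frac p{2q^2}\sum_{v\in I}L_v$. Now, add the $\ell-3$ inequalities of Lemma~\ref{lem:local}(c). Each $L_v$ is non-positive and appears with total coefficient at most two, so $2\sum_{v\in I}L_v\leq-\frac45(\ell-3)\sigma^2$. As $\ell-3\geq\ell/4$, we conclude that
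\[\Delta\leq-\frac{p(\ell-3)\sigma^2}{5q^2}\leq-\frac{\ell pq\sigma^2}{20}.\qedhere\]
\end{proof}

\section{The Spectral Construction}
\label{sec:spectral}

Our next goal is Lemma~\ref{lem:key}. For part (c), we will rescale $M$ by a diagonal similarity and then add a positive semidefinite matrix, so that the result has Frobenius norm at most $pq$. We write $\|\cdot\|_F$ for this norm. The next lemma explains why this is enough. It is a special case of an estimate of Hansmann~\cite[Theorem~2.1]{Hansmann}, and we include the short proof. The facts from matrix theory that we use can be found in~\cite{HJ}.

\begin{lem}
\label{lem:Schur}
Let $T$ be a square matrix with eigenvalues $\lambda_i$, and let $Q$ be a positive semidefinite matrix of the same size. Then $\sum_i|\lambda_i|^2\leq\|T\|_F^2$ and $\sum_i\delta(\lambda_i)^2\leq\|T+Q\|_F^2$.
\end{lem}

\begin{proof}
By Schur triangularization, there is a complex orthonormal basis $(u_i)$ with $u_i^*Tu_i=\lambda_i$. The Frobenius norm is unitarily invariant, so $\sum_i|u_i^*Nu_i|^2\leq\|N\|_F^2$ for every matrix $N$. Taking $N=T$ gives the first bound. For the second, take $N=T+Q$ and note that $\delta(\lambda_i)\leq|\lambda_i+u_i^*Qu_i|$ because $u_i^*Qu_i\geq0$.
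\end{proof}

The norm will be estimated two entries at a time using the following inequality, whose proof is in the appendix.

\begin{lem}
\label{lem:pointwise}
Suppose that $0<p\leq1/2$, $q=1-p$, $0<a\leq b\leq1$ and $0\leq c\leq a$. Let $h:=2ab/(a+b)$ and $\xi:=(b-a)/(a+b)$. Then
\[\frac12\left(1-h-\frac{\xi c}a\right)^2+\frac12\left(1-h+\frac{\xi c}b\right)^2\leq q^2-2pq+\frac{2p^2q}h.\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\lambda_i:=pq\mu_i$ be the eigenvalues of $M$. For $j\geq1$, the entries of $M^j$ are non-negative and sum to $n\cdot t(P_{2j}^A,G)$. So, by Theorem~\ref{thm:paths},
\[|\lambda_i|^j\leq n\cdot t(P_{2j}^A,G)\leq n(pq)^je^{-jpq\sigma^2/10}.\]
Taking $j$th roots and letting $j\to\infty$ proves (a).

Next, choose an orthonormal basis $(u_i)$ with $u_i^*Mu_i=\lambda_i$. Since $A_R$ is real and symmetric, two applications of Cauchy--Schwarz give
\[\sum_i|\lambda_i|\leq\sum_i\|A_Ru_i\|\,\|A_Bu_i\|\leq\|A_R\|_F\|A_B\|_F=\sqrt{pq},\]
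which is the first half of (b).

For the remaining statements, observe that $M(x,y)=(d(x)-c(x,y))/n$. Let $U$ be the set of $x\in V$ with $d(x)>0$. The rows of $M$ outside of $U$ vanish. Therefore, $M$ has the same non-zero eigenvalues, with multiplicity, as its principal submatrix on $U$. That submatrix is similar to the matrix $T$ given by
\[T(x,y):=M(x,y)\sqrt{\frac{d(y)}{d(x)}}=\frac{\sqrt{d(x)d(y)}}n\left(1-\frac{c(x,y)}{d(x)}\right)\qquad\text{for }x,y\in U.\]
The last bracket lies in $[0,1]$. Thus, by Lemma~\ref{lem:Schur}, \eqref{eq:P3} and Theorem~\ref{thm:paths},
\[\sum_i|\lambda_i|^2\leq\|T\|_F^2\leq\frac1{n^2}\sum_{x,y\in U}(d(x)-c(x,y))d(y)=t(P_3^A,G)\leq p^2q.\]
This is the second half of (b).

To prove (c), define
\[Q(x,y):=\frac1n\cdot\frac{2\sqrt{d(x)d(y)}}{d(x)+d(y)}\cdot\bigl(c(x,y)-d(x)d(y)\bigr)\qquad\text{for }x,y\in U.\]
The matrix with entries $c(x,y)-d(x)d(y)$ is the covariance matrix of the indicator functions of the red neighbourhoods, so it is positive semidefinite. The same holds for the matrix with entries
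\[\frac{\sqrt{d(x)d(y)}}{d(x)+d(y)}=\int_0^\infty\left(\sqrt{d(x)}\,e^{-sd(x)}\right)\left(\sqrt{d(y)}\,e^{-sd(y)}\right)\mathrm{d}s,\]
which is a Gram matrix. By the Schur Product Theorem, the entrywise product of these two matrices is positive semidefinite, and hence so is $Q$.

Let $N:=T+Q$. Consider $x,y\in U$ with $d(x)\leq d(y)$. Put $a=d(x)$, $b=d(y)$ and $c=c(x,y)$, and define $h$ and $\xi$ as in Lemma~\ref{lem:pointwise}. Then
\begin{align*}
N(x,y)&=\frac{\sqrt{ab}}n\left(1-\frac ca+\frac{2c}{a+b}-h\right)=\frac{\sqrt{ab}}n\left(1-h-\frac{\xi c}a\right),\\
N(y,x)&=\frac{\sqrt{ab}}n\left(1-\frac cb+\frac{2c}{a+b}-h\right)=\frac{\sqrt{ab}}n\left(1-h+\frac{\xi c}b\right).
\end{align*}
Since $2ab/h=a+b$, Lemma~\ref{lem:pointwise} gives
\[\frac{N(x,y)^2+N(y,x)^2}2\leq\frac{(q^2-2pq)d(x)d(y)+p^2q(d(x)+d(y))}{n^2}.\]
This inequality is symmetric in $x$ and $y$, so it holds for all $(x,y)\in U\times U$. Summing it, we get
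\[\|N\|_F^2\leq(q^2-2pq)p^2+2p^3q\,\frac{|U|}n\leq p^2q^2.\]
Part (c) now follows from Lemma~\ref{lem:Schur}.
\end{proof}

\section{The Characterizations}
\label{sec:extremal}

It remains to prove the last two theorems from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The bound is trivial for paths with at most one edge. For the other listed graphs, it follows from Theorems~\ref{thm:paths} and~\ref{thm:cycles}. Paths whose end edges are both blue are covered by exchanging the colours in a looped clique.

Conversely, let $H$ be a connected graph which satisfies the bound, and suppose that some vertex $z$ of $H$ is incident to two red edges. Fix $0<\varepsilon\leq1/2$ and a set $S$ of $\lfloor\varepsilon n\rfloor$ vertices of $K_n$. Colour the edges independently, making an edge red with probability $1/2$ if it meets $S$ and with probability $\varepsilon$ if it does not, and blue otherwise. As $n\to\infty$, the red density and the density of $H$ converge in probability to constants. The first constant is at most $2\varepsilon$. By considering the maps that send $z$, and no other vertex, into $S$, we see that the second is at least
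\[\varepsilon\cdot2^{-(v(H)-1)}\cdot2^{-2}\varepsilon^{e_R(H)-2}\cdot2^{-e_B(H)}.\]
This exceeds $(2\varepsilon)^{e_R(H)}$ when $\varepsilon$ is small, which is a contradiction. The same construction with the colours exchanged shows that no vertex of $H$ is incident to two blue edges.

Hence $H$ is an alternating path or an alternating cycle, and we only need to exclude $C_{4k}^A$. Let $G$ consist of two red cliques of equal size with all edges between them blue. As the cliques grow, $p(G)\to1/2$. Since $C_{4k}^A$ has an even number of blue edges, there are two valid ways to distribute its vertices between the cliques. So $t(C_{4k}^A,G)\to2\cdot2^{-4k}$, and the bound fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Adding blue loops to $G_i$ changes each homomorphism density by $o(1)$, so we may work with looped cliques. For a looped clique $G$ on $n$ vertices, let $u$ be the vector with all entries $1/\sqrt n$, let $J:=uu^T$ and let $D:=A_R-pJ$. Then
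\[A_R=pJ+D,\qquad A_B=qJ-D,\qquad\|Du\|=\|DJ\|_F=\sigma,\]
and each of $A_R$, $A_B$, $J$ and $D$ has Frobenius norm at most one.

The forward implication in (a) follows from Theorem~\ref{thm:paths}. For the converse, note that $t(P_\ell^A,G)=u^TA_RA_BA_R\cdots u$, with $\ell$ matrix factors. The vectors $A_Ru-pu$ and $A_Bu-qu$ have norm $\sigma$. Replacing the factors by $p$ or $q$ one at a time from the right, we get $|t(P_\ell^A,G)-p^{\lceil\ell/2\rceil}q^{\lfloor\ell/2\rfloor}|\leq\ell\sigma$.

For (b), we use the spectral form of quasirandomness~\cite{CGW}: the red graphs are quasirandom exactly when the operator norm $\|D\|$ tends to zero. Let $m=2k+1$ and expand $\tr\bigl(((pJ+D)(qJ-D))^m\bigr)$ into $4^m$ terms. Any product involving both $J$ and $D$ can be cyclically rotated to begin with $DJ$, so its trace is at most $\sigma$ in absolute value. Since $m$ is odd,
\begin{equation}
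\label{eq:expansion}
\left|t(C_{2m}^A,G)-(pq)^m+\tr(D^{2m})\right|\leq4^m\sigma.
\end{equation}
Also, $\|D\|^{2m}\leq\tr(D^{2m})\leq\|D\|^{2m-2}$ and $\sigma\leq\|D\|$. Thus, if $\|D\|\to0$, then \eqref{eq:expansion} gives the stated limit. Conversely, if the limit holds, then $\sigma\to0$ by \eqref{eq:cycleStable}, and so $\|D\|\to0$ by \eqref{eq:expansion}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Among alternating paths and cycles, the problem with prescribed density remains open only for cycles of length divisible by four. Balogh et al.~\cite[Theorem~1.3]{Balogh} solved it for $C_4^A$ when $p$ or $q$ is the reciprocal of an integer, where the extremal colourings come from disjoint cliques of equal size. A natural next step is to decide whether
\[t(C_{4k}^A,G)\leq(pq)^{2k}+p^{4k-1}q\]
holds for all $k\geq2$ and $p\leq1/2$. The same colourings would then be extremal. Disconnected graphs are also of interest, as Theorem~\ref{thm:class} does not say whether the bound holds for, say, the disjoint union of $C_6^A$ and $C_8^A$.

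Finally, consider $r$ colours. The natural analogue of an alternating path is a tree $T$ in which each non-leaf vertex meets exactly one edge of each colour. The concluding section of the May 2025 version of~\cite{CCN} states that, if all colours are used equally often, then the maximum density of such a tree is $r^{-e(T)}$, where $e(T)$ is its number of edges. The following example shows that this can fail for $r=4$. It does not affect the two-colour results of~\cite{CCN}.

Take the colours to be the elements $0,a,b,c$ of $\mathbb{Z}_2^2$. Begin with a path of length $4j$ whose colours repeat the pattern $0,a,b,c$. Form $T$ by attaching leaves so that every vertex of the path meets each colour once. Then $T$ has $3j+1$ edges of each colour. Label its vertices by elements of $\mathbb{Z}_2^2$, starting with $0$ at the first vertex of the path, so that the colour of each edge is the sum of the labels of its ends. Along the path, the labels repeat the pattern $0,0,a,c$. Away from the ends, the eight leaves in each period have labels $a,a,b,b,b,b,c,c$. So, up to bounded errors, the labels $0,a,b,c$ occur $2j,3j,4j,3j$ times.

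Now, split a large clique $G$ into parts $V_0,V_a,V_b,V_c$ with proportions $\frac16,\frac14,\frac13,\frac14$. Give colour $x+y$ to each edge with one end in $V_x$ and the other in $V_y$. Every injective map which respects the labels is a homomorphism. Hence, for an absolute constant $C>0$ and all sufficiently large such $G$,
\[t(T,G)\geq C\left(6^{-2}4^{-6}3^{-4}\right)^j=C\left(\frac{1024}{729}\right)^j4^{-12j},\]
which is greater than $4^{-e(T)}=4^{-12j-4}$ for large $j$. It would be interesting to know for which trees of this kind a random colouring is optimal.

\appendix

\section{Verification of Two Elementary Inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
We have $\kappa_3=5/3<2\sqrt2-1$ and $\kappa_5=125/27<4.63<4\sqrt2-1$. For $m\geq5$, replacing $m$ by $m+2$ multiplies $\kappa_m$ by at most $49/25<2$ and more than doubles $2^{m/2}-1$. This proves the first statement.

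For the second, we may assume that $|z|=1$ by homogeneity. If $\re z\geq0$, then $\delta(z)=1$ and the inequality holds because $\kappa_m\geq1$. Otherwise, $z=-e^{\pm i\varphi}$ for some $0\leq\varphi<\pi/2$, and $\delta(z)=\sin\varphi$. As $m$ is odd, we must show that
\begin{equation}
\label{eq:trig}
-\cos(m\varphi)\leq\kappa_m\sin^2\varphi.
\end{equation}

First, let $m=3$. The maximum of $\cos\varphi\sin^2\varphi$ is $2/(3\sqrt3)$, and so
\[-\cos(3\varphi)=\cos\varphi\,(4\sin^2\varphi-1)\leq4\cos\varphi\sin^4\varphi\leq\frac8{3\sqrt3}\sin^2\varphi\leq\frac53\sin^2\varphi.\]

Now, let $m\geq5$. The left side of \eqref{eq:trig} attains its maximum at $\varphi=\pi/m$ and the right side is increasing, so we may assume that $\varphi\leq\pi/m\leq\pi/5$. Then
\[\sin^2\varphi\geq\varphi^2\left(1-\frac{\varphi^2}3\right)\geq\varphi^2\left(1-\frac{\pi^2}{75}\right).\]
Every $s\geq0$ satisfies $-\cos s\leq\max\{0,s-\pi/2\}\leq s^2/(2\pi)$. Since $2\pi(1-\pi^2/75)>5.45>27/5$, we obtain
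\[-\cos(m\varphi)\leq\frac{m^2\varphi^2}{2\pi}\leq\frac{5m^2}{27}\sin^2\varphi.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
Let $F(c)$ denote the left side of the inequality. Expanding and using $p+q=1$, one checks that
\[q^2-2pq+\frac{2p^2q}h-(1-h)^2=\frac{(h-p)^2(2q-h)}h.\]
So, we need to prove that
\begin{equation}
\label{eq:goal}
F(c)-(1-h)^2\leq\frac{(h-p)^2(2q-h)}h.
\end{equation}
The right side is non-negative because $h\leq1\leq2q$. Since $F$ is convex and $F(0)=(1-h)^2$, it suffices to consider $c=a$.

Note that $0\leq\xi<1$, and put $\zeta:=\xi a/b=\xi(1-\xi)/(1+\xi)$. Then
\[\xi-\zeta=\frac{2\xi^2}{1+\xi}\qquad\text{and}\qquad\frac{\xi^2+\zeta^2}2=\frac{\xi^2(1+\xi^2)}{(1+\xi)^2}=\frac{\xi^2}{1+\xi}(1-\zeta).\]
Consequently,
\begin{align*}
F(a)-(1-h)^2&=\frac{\xi^2+\zeta^2}2-(1-h)(\xi-\zeta)\\
&=\frac{\xi^2}{1+\xi}(2h-1-\zeta)=\frac\xi{1-\xi}\cdot\zeta(2h-1-\zeta).
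\end{align*}
If $h\leq1/2$, then this is non-positive and \eqref{eq:goal} holds. If $h>1/2$, then
\[\zeta(2h-1-\zeta)\leq(h-1/2)^2\leq(h-p)^2.\]
Moreover, $h=b(1-\xi)\leq1-\xi$, which implies that
\[0\leq\frac\xi{1-\xi}\leq\frac{1-h}h\leq\frac{2q-h}h.\]
Together, the last two displays give \eqref{eq:goal}.
\end{proof}

\end{document}
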